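# Smooth dependence of pattern statistics on parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitions between spots, stripes, and other patterns can be located through pattern statistics, the laws of features of sublevel sets of reaction-diffusion solutions with random initial data. Zhao, Maffa, and Sandstede proved that these laws are continuous in the parameters, assuming that the level is almost surely a regular value. We prove this assumption for random Fourier coefficients with densities. For bounded coefficients with bounded densities, we obtain the optimal Hölder exponent $1/2$ in the Wasserstein distance. Our main result is that pattern statistics are infinitely differentiable when these densities are smooth. This holds in total variation for the full isotopy class of the pattern, and against smooth test functions for areas and roundness scores. As consequences, nondegenerate transition sets are smooth hypersurfaces that can be located from $N$ simulations with error $O(N^{-1/2+\eta})$ for every $\eta>0$. We also show that bagged statistics converge.

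## 1 Introduction

Spatially extended systems in chemistry, biology, and fluid mechanics often organize themselves into spots, stripes, or spiral waves [8]. Which pattern emerges depends on the parameters and, in multistable regimes, on the initial condition. The outcome of a simulation is therefore naturally described by a probability distribution.

Zhao, Maffa, and Sandstede [20] turned this observation into a continuation method. They evolve random initial data for a fixed time, evaluate a feature function on a sublevel set of the solution, and call the law of the result the *pattern statistics*. Transition curves are traced by maximizing a difference quotient of this law in the Wasserstein distance. Later computational work continues threshold sets of scalar features [19] or compares feature distributions through their maximum mean discrepancy [3].

We ask how regular pattern statistics are as functions of the parameters. The main theoretical result of [20], its Lemma 2.5, gives continuity without a modulus. It rests on the unverified hypothesis that the chosen level is almost surely a regular value. The authors list the lack of differentiability as the first disadvantage of their method, and they leave the convergence of their bagged statistics open. The difficulty is that features jump whenever a critical value crosses the level, so one cannot differentiate under the expectation.

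More is known for Gaussian fields. There, almost sure transversality is well understood [13], and there are first-order formulas for probabilities of topological events along Gaussian interpolations [6]. The density of excursion components is continuously differentiable in the level under suitable assumptions [5]. These results rely on Gaussian structure, which a nonlinear flow destroys. A change of measure for the field is not available either. For example, consider $U_t=\Delta U+pU$ with initial Fourier coefficients that are fixed multiples of i.i.d. bounded random variables. The law of large numbers recovers $p$ from a single sample of $U(T)$, so the laws of $U(T)$ at different parameters are mutually singular.

In this paper, we show that pattern statistics are nevertheless smooth. Outside an event whose probability is an arbitrarily high power of a small scale, the topology can change only near a bounded number of points. We compensate a change of parameters by a change of finitely many initial Fourier coefficients, so that the Taylor polynomials of the solution at these points stay fixed to high order. The pattern then moves by a controlled diffeomorphism, and derivatives fall only on this diffeomorphism and on the density of the coefficients. To our knowledge, no differentiability result was previously available for these statistics.

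Several ingredients have precedents. Densities of finite-dimensional projections of random PDE solutions were obtained from controllability in [1]. Interpolation that remains stable when points collide is central to [2, 11]. Our estimate for near-critical points is a multipoint relative of the quantitative Bulinskaya lemma in [17]. Freezing jets is inspired by finite determinacy [15], and trading approximation errors against derivative bounds is in the spirit of [10].

The paper is organized as follows. In §2, we prove

- almost sure regularity of level sets (Lemma 2.4),
- optimal Hölder continuity and finiteness of all moments of the number of components (Theorem 1),
- smoothness of pattern statistics (Theorem 2), and
- convergence of bagged statistics (Lemma 2.8).

In §3, we apply these results to bifurcation functions and transition sets (Theorem 3). Limitations are discussed in §4.

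## 2 Pattern statistics: A differentiable framework

### Reaction-diffusion models

We study
$$
U_t=-\mathcal AU+\mathcal N(U,p),\qquad x\in D:=(\mathbb R/2\pi\mathbb Z)^n,\quad U\in\mathbb R^d,\quad p\in\mathcal P\subset\mathbb R^q, \tag{2.1}
$$
where $n\le3$, the set $\mathcal P$ is open, and $\mathcal N$ is $C^\infty$. Either $\mathcal A=-\mathcal D\Delta$ with $\mathcal D$ symmetric and positive definite, or $\mathcal A=(1+\Delta)^2$ as in the Swift–Hohenberg equation. The framework of [20] has $n=q=2$.

Fix $T>0$ and write $H^s=H^s(D,\mathbb R^d)$. Let $\mathcal O\subset H^2\times\mathcal P$ be the set of pairs $(U_0,p)$ whose solution exists on $[0,T]$, and let $\Phi_T(U_0,p)$ be its value at time $T$. The equation enters our proofs only through the following lemma.

**Lemma 2.1.** *The set $\mathcal O$ is open. For each integer $s\ge2$, the map $\Phi_T\colon\mathcal O\to H^s$ is $C^\infty$, and $\partial_{U_0}\Phi_T\colon H^2\to H^s$ has dense range at every point of $\mathcal O$.*

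**Proof.** The nonlinearity defines a smooth map $H^s\times\mathcal P\to H^s$. The implicit function theorem, applied to the variation-of-constants formula, shows that $\mathcal O$ is open and that the solution depends smoothly on $(U_0,p)$ in $C([0,T],H^2)$; see [12, §3.4]. Since $\|e^{-t\mathcal A}\|_{H^s\to H^{s+1}}\le Ct^{-1/2}$ for $0<t\le T$, the same formula upgrades smoothness in $C([t_0,T],H^s)$ to smoothness in $C([t_1,T],H^{s+1})$ for $t_1>t_0$. Induction gives the smoothness claim.

Let $S(t,t_0)$ be the evolution operator of $V_t=-\mathcal AV+\mathcal B(t)V$, where $\mathcal B(t)=\partial_U\mathcal N(U(t),p)$. Then $\partial_{U_0}\Phi_T=S(T,0)$. The matrix $\mathcal B$ is bounded by a constant $C_{\mathcal B}$ and is smooth in $x$, locally uniformly for $t>0$. Hence $S(T,t)\colon L^2\to H^s$ is bounded for $0<t<T$, and $S(T,t)V\to V$ in $H^s$ as $t\to T$ for each $V\in H^s$.

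The $L^2$-adjoint of $S(t,0)$ is the solution operator of an equation $Z'=-\mathcal AZ+f$ with $\|f\|\le C_{\mathcal B}\|Z\|$. It is injective by the classical backward uniqueness argument [4]. Indeed, at positive times and as long as $Z\ne0$, the quotient $\Lambda=\langle\mathcal AZ,Z\rangle/\|Z\|^2$ satisfies
$$
\Lambda'=\frac{2\langle(\mathcal A-\Lambda)Z,\,f-(\mathcal A-\Lambda)Z\rangle}{\|Z\|^2}\le\frac{C_{\mathcal B}^2}{2},\qquad(\log\|Z\|)'\ge-\Lambda-C_{\mathcal B},
$$
so $Z$ cannot reach zero. Thus $S(t,0)H^2$ is dense in $L^2$. The $H^s$-closure of $S(T,0)H^2$ therefore contains $S(T,t)L^2$ for each $0<t<T$. Letting $t\to T$ shows that it equals $H^s$. ∎

### Sublevel sets and patterns

For $u\in C^\infty(D,\mathbb R)$, we define
$$
A(u):=\{u\le0\},\qquad m_u:=\big(u^2+|\nabla u|^4\big)^{1/2},\qquad m_*(u):=\min_Dm_u .
$$
Zero is a regular value of $u$ if and only if $m_*(u)>0$, and we then call $A(u)$ a *pattern*. We allow the patterns $\emptyset$ and $D$. The connected components of a pattern $A$ are denoted by $A_1,\dots,A_{\beta(A)}$. For $u$ and $v$ in a bounded subset of $C^1$, we have the pointwise estimate
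$$
|m_{u+v}-m_u|\le C(|v|+|\nabla v|). \tag{2.2}
$$

**Lemma 2.2.** *Let $u_t=u+tv$, and assume that $m_*(u_t)\ge m_0>0$ for $t\in[0,1]$. Then the time-one map of the vector field*
$$
Y_t:=-v\,\nabla u_t/m_{u_t} \tag{2.3}
$$
*carries $A(u)$ onto $A(u+v)$. For $u,v$ in a bounded subset of $C^2$, we have $|\nabla Y_t|\le C\|v\|_{C^1}/m_0$.*

**Proof.** Write $m=m_{u_t}$. Along a trajectory of $Y_t$,
$$
\frac{d}{dt}u_t(x(t))=v\Big(1-\frac{|\nabla u_t|^2}{m}\Big)=\frac{v\,u_t}{m(m+|\nabla u_t|^2)}\;u_t ,
$$
so the sign of $u_t$ is preserved. The bound follows by differentiating (2.3) and using $|\nabla m|\le C|\nabla u_t|$ and $|\nabla u_t|^2\le m$. ∎

In particular, the ambient isotopy class $\tau(A(u))$ is locally constant on $\{m_*>0\}$ in the $C^1$ topology. By separability, there are only countably many classes.

### Feature functions and observables

Fix an integer $\mathfrak m>|D|$. The four feature functions of [20] are:

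- the capped number of components $f_{\rm Conn}=\min\{\beta(A),\mathfrak m\}$;
- the area $f_{\rm Leb}=|A|$;
- the distribution $f_{\rm AreaDistr}=\beta(A)^{-1}\sum_j\delta_{\mathfrak s(A_j)}$ of the scores $\mathfrak s(A_j)=|A_j|$;
- for $n=2$, the analogous distribution $f_{\rm RoundDistr}$ of the scores $\mathfrak s(A_j)=\min\{4\pi|A_j|/\mathrm{Per}(A_j)^2,\mathfrak m\}$.

The last two take values in $\operatorname{Prob}([0,\mathfrak m])$ with the 2-Wasserstein distance $d_W$, and we set them equal to $\delta_0$ on the empty pattern. A component without boundary has roundness score $\mathfrak m$. In each case, we denote the compact feature space by $\mathcal Z$.

An *observable* is a real function $F$ on patterns for which $u\mapsto F(A(u))$ is Borel. We set $F(A(u))=0$ when $m_*(u)=0$. A *$K$-deformation* is a smooth family of diffeomorphisms $\psi_\sigma$ of $D$, indexed by $\sigma$ in the unit ball of $\mathbb R^q$, such that
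$$
\psi_0=\mathrm{id},\qquad\|\partial_\sigma^\alpha(\psi_\sigma-\mathrm{id})\|_{C^1}\le\tfrac12\quad\text{for }|\alpha|\le K.
$$
We define
$$
\|F\|_K:=\sup|\partial_\sigma^\alpha F(\psi_\sigma(A))| ,
$$
where the supremum is over all patterns, all $K$-deformations, all $\sigma$, and $|\alpha|\le K$. It is infinite if one of these functions of $\sigma$ is not $C^K$. We call $F$ *tame* if, for each $K$, the norm $\|F\,\mathbf 1_{\beta\le R}\|_K$ is bounded by a polynomial in $R$.

**Lemma 2.3.** *Let $\varphi,\varphi_1,\dots,\varphi_k\in C^\infty([0,\mathfrak m])$ be constant near $\mathfrak m$, and let $\Xi$ be smooth. The following observables are tame:*

1. *isotopy invariants bounded by a polynomial in $\beta$; for these, $\|F\|_K=\sup|F|$;*
2. *the sums $\sum_j\varphi(\mathfrak s(A_j))$ for either score;*
3. *$\Xi(f_{\rm Leb})$, and $\Xi(\int\varphi_1\,df,\dots,\int\varphi_k\,df)$ for $f=f_{\rm AreaDistr}$ or $f=f_{\rm RoundDistr}$.*

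**Proof.** Isotopy invariants, including $\beta$, are constant along deformations. Next,
$$
|\psi_\sigma(A_j)|=\int_{A_j}\det\nabla\psi_\sigma,\qquad\mathrm{Per}(\psi_\sigma(A_j))=\int_{\partial A_j}|\nabla\psi_\sigma\,\mathfrak t|,
$$
where $\mathfrak t$ is the unit tangent. Both integrands are bounded away from zero, and their $\sigma$-derivatives up to order $K$ are bounded. The logarithms of area and perimeter thus have bounded derivatives of orders $1,\dots,K$, uniformly in $A_j$. All derivatives of $t\mapsto\varphi(\min\{e^t,\mathfrak m\})$ are bounded on $\mathbb R$. Hence $\varphi(\mathfrak s(\psi_\sigma(A_j)))$ is bounded in $C^K$ uniformly in $A_j$. Summation and the chain rule give the claims. ∎

By the Stone–Weierstrass theorem, the test functions in item 3 are dense in $C^0(\mathcal Z)$, so they determine the law of the feature.

### Randomization of initial data

Let $(e_j)_{j\ge1}$ be the real trigonometric orthonormal basis of $H^2$. Fix $U_{\rm b}\in H^2$, a threshold $c\in\mathbb R$, and $a\in\ell^2$ with $a_j\ne0$ for all $j$. With $P_1$ denoting the first component, set
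$$
U_0(\xi):=U_{\rm b}+\sum_ja_j\xi_je_j,\qquad u(\xi,p):=P_1\Phi_T(U_0(\xi),p)-c .
$$
For random coefficients $b=(b_j)$, we obtain the random pattern $A_p:=A(u(b,p))$. The pattern statistics $\mu_f(p)$ is the law of $f(A_p)$.

**Lemma 2.4.** *Assume that the $b_j$ are independent, have densities, and satisfy $\sup_j\mathbb Eb_j^2<\infty$. For each $p$ and $c$, the event that $(U_0(b),p)\in\mathcal O$ and $m_*(u(b,p))=0$ has probability zero.*

**Proof.** Regard $G=(u(x),\nabla u(x))\in\mathbb R^{n+1}$ as a function of $(U_0,x)$. By Lemma 2.1, each $(U_0,x)$ has a neighborhood on which the derivative of $G$ with respect to a fixed set of $n+1$ Fourier coefficients is invertible. Countably many such neighborhoods suffice. Fix one, and condition on the other coefficients. The zeros of $G$ in this neighborhood then form an $n$-dimensional submanifold of $\mathbb R^{n+1}\times D$, whose projection onto $\mathbb R^{n+1}$ is a null set. ∎

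The regularity requirement in [20, Hypothesis 1] is therefore automatic for such data. That hypothesis also asks for a nonempty level set, which we do not need. Our quantitative results use the following assumptions.

**Hypothesis 1.** *The $b_j$ are independent, satisfy $|b_j|\le1$, and each has a bounded density. Furthermore, $(U_0(\xi),p)\in\mathcal O$ for all $\xi\in[-1,1]^{\mathbb N}$ and $p\in\mathcal P$.*

**Hypothesis 2.** *The density of each $b_j$ lies in $C^\infty(\mathbb R)$.*

We assume Hypothesis 1 from now on and fix a closed ball $\mathcal P_0\subset\mathcal P$. The cube $Q_\lambda=[-\lambda,\lambda]^{\mathbb N}$ is compact in the product topology, and $U_0\colon Q_\lambda\to H^2$ is continuous. Since $\mathcal O$ is open, there are $\lambda>1$ and a larger concentric closed ball $\mathcal P_1$ such that $u$ is defined on $Q_\lambda\times\mathcal P_1$. On this set, every derivative of $u$ with respect to $x$, $p$, and finitely many $\xi_j$ is continuous and hence bounded.

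Given $J$, we split $\xi=(y,\zeta)$ into the *head* $y\in\mathbb R^J$ and the *tail* $\zeta$, and we write $L=\partial_yu$. Constants may depend on $J$ and on the other fixed integers. They never depend on the tail, on $p$, or on the finite sets $X$ and scales $\epsilon$ introduced below.

### Control of jets

Fix $\ell,M\ge1$. For a set $X\subset D$ of at most $\ell$ points, let $I_X$ be the space of smooth functions whose derivatives of order less than $M$ vanish on $X$. The next two lemmas do not require the points of $X$ to be separated.

**Lemma 2.5.** *There are an integer $s$, a finite-dimensional space $E\subset C^\infty(D)$, and a constant $C_\Pi$ with the following property. For each $X$, there is a linear map $\Pi_X\colon C^\infty(D)\to E$ such that*
$$
v-\Pi_Xv\in I_X,\qquad\|\Pi_Xv\|_{C^s}\le C_\Pi\|v\|_{C^s}.
$$

**Proof.** Let $R=\ell M$. For the $i$th coordinate, choose nodes $z_1,\dots,z_R$ on the unit circle among which each $e^{\mathrm ix_i}$ with $x\in X$ occurs at least $M$ times. For $k\in\mathbb Z$, let $H_{i,k}$ be the Hermite interpolant of $z^k$ of degree less than $R$ at these nodes. Its Newton coefficients are
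$$
\frac1{2\pi\mathrm i}\oint\frac{z^k\,dz}{(z-z_1)\cdots(z-z_j)},\qquad1\le j\le R,
$$
where we integrate over the boundary of the annulus $\big||z|-1\big|\le(2+2|k|)^{-1}$. There $|z^k|\le2$, so the coefficients of $H_{i,k}$ are $O((1+|k|)^R)$ uniformly in the nodes. Set
$$
\Pi_Xv:=\operatorname{Re}\sum_{k\in\mathbb Z^n}\hat v_k\prod_{i=1}^nH_{i,k_i}(e^{\mathrm ix_i}).
$$
This lies in the space $E$ of real trigonometric polynomials of degree less than $R$ in each variable. The bound holds with $s=nR+n+1$. Each product has the same derivatives of order less than $M$ on $X$ as $e^{\mathrm ik\cdot x}$, so $v-\Pi_Xv\in I_X$. ∎

**Lemma 2.6.** *For each sufficiently large $J$, there are $C,\epsilon_0>0$ such that the following holds for each $X$.*

1. *For $(\xi,p)\in Q_\lambda\times\mathcal P_1$ and $v\in C^\infty(D)$, there is $\hat y\in\mathbb R^J$ with $L\hat y-v\in I_X$ and $|\hat y|\le C\|v\|_{C^s}$.*
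2. *For $(y^0,\zeta,p^0)\in Q_1\times\mathcal P_0$, there is a smooth map $\Theta(y,p)\in[-\lambda,\lambda]^J$, defined for $|y-y^0|,|p-p^0|\le\epsilon_0$, such that*
$$
\Theta(y,p^0)=y,\qquad u(\Theta(y,p),\zeta,p)-u(y,\zeta,p^0)\in I_X .
$$
*Each derivative of $\Theta$ is bounded uniformly in $X$ and $(y^0,\zeta,p^0)$.*

**Proof.** Equip $E$ with the $C^s$ norm. By Lemma 2.1 and $a_j\neq0$, the functions $\partial_{\xi_j}u$ span a dense subspace of $C^s$ at each $(\xi,p)$. So there are $J$ and a linear map $B\colon E\to\mathbb R^J$ with
$$
\|LB-1\|_{E\to C^s}<1/(4C_\Pi). \tag{2.4}
$$
This inequality persists near $(\xi,p)$. By compactness, a single $J$ and finitely many maps $B$ suffice on $Q_\lambda\times\mathcal P_1$. Every larger $J$ works as well.

For item 1, (2.4) gives a solution $w\in E$ of $w=\Pi_X(v+w-LBw)$ with $\|w\|\le C\|v\|_{C^s}$. Then $v-LBw=(1-\Pi_X)(v+w-LBw)\in I_X$, and we take $\hat y=Bw$.

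For item 2, choose $B$ at $(y^0,\zeta,p^0)$, omit $\zeta$, and set
$$
\mathcal T(w):=-\Pi_X\big[u(y+Bw,p)-u(y,p^0)-w\big],\qquad w\in E.
$$
We have $\|\mathcal T(0)\|\le C|p-p^0|$. By (2.4) and the bounds on the derivatives of $u$, we also have $\|\partial_w\mathcal T\|\le\frac12$ when $w$, $y-y^0$, and $p-p^0$ lie in balls of a small uniform radius. For small $\epsilon_0$, there is thus a unique small fixed point $w(y,p)$, and $w(y,p^0)=0$. It is smooth, and implicit differentiation bounds its derivatives uniformly. If $v$ denotes the expression in brackets, then $u(y+Bw,p)-u(y,p^0)=v+w=v-\Pi_Xv\in I_X$. We take $\Theta=y+Bw$. ∎

### Near-critical points

We say that a set is *$\varrho$-separated* if its points have mutual distances at least $\varrho$.

**Lemma 2.7.** *For each $K\ge1$, there are $\theta\in(0,\frac12)$ and $J_K$ such that the following holds for $J\ge J_K$, for each tail, and for $p\in\mathcal P_1$ and $0<\epsilon\le1$.*

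1. *The set of $y\in[-\lambda,\lambda]^J$ with $m_*(u)\le\epsilon$ has Lebesgue measure at most $C\epsilon$.*
2. *The set of $y\in[-\lambda,\lambda]^J$ for which $\{m_u\le\epsilon\}$ contains an $\epsilon^\theta$-separated set of $K+1$ points has measure at most $C\epsilon^K$.*

**Proof.** Take $J_K$ and $s$ from Lemma 2.6 for $K+1$ points and $M=2$. By Fubini's theorem, we may assume $J=J_K$. Let $x^1,\dots,x^\ell$ be $\varrho$-separated, with $\ell\le K+1$ and $\varrho\le1$, and set
$$
G(y):=\big(u(x^i),\nabla u(x^i)\big)_{i\le\ell}\in\mathbb R^k,\qquad k=(n+1)\ell .
$$
Bump functions realize any unit vector of values and gradients at these points with $C^s$ norm $O(\varrho^{-s})$. By Lemma 2.6(1), $\partial_yG$ therefore has a right inverse of norm at most $\Lambda=C\varrho^{-s}$ everywhere.

Divide the cube into $O(\Lambda^J)$ subcubes on each of which $\partial_yG$ varies by at most $1/(2\Lambda)$. Slice each subcube by $k$-planes orthogonal to the kernel of $\partial_yG$ at its center. On each slice, $|G(y)-G(y')|\ge|y-y'|/(2\Lambda)$. For each Borel set $\Omega\subset\mathbb R^k$, it follows that
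$$
|G^{-1}(\Omega)|\le C\Lambda^{J+k}|\Omega|\le C\varrho^{-\kappa}|\Omega|,\qquad\kappa:=s\big(J_K+(n+1)(K+1)\big). \tag{2.5}
$$

Now take a grid in $D$ with mesh at most $\sqrt\epsilon$ and $O(\epsilon^{-n/2})$ points. If $m_u(x)\le\epsilon$, then $|u|\le C\epsilon$ and $|\nabla u|\le C\sqrt\epsilon$ at a nearest grid point. For $\ell$ grid points, these conditions confine $G$ to a set of measure $O(\epsilon^{\ell(1+n/2)})$. Summing (2.5) over all $\varrho$-separated $\ell$-tuples of grid points gives the bound $C\varrho^{-\kappa}\epsilon^\ell$.

Item 1 follows with $\ell=\varrho=1$. For item 2, take $\ell=K+1$, $\theta=1/(\kappa+3)$, and $\varrho=\epsilon^\theta/2$. Since $\theta<\frac12$, passing to the grid preserves this separation for small $\epsilon$, and $\theta\kappa<1$ gives the claim. ∎

### Hölder continuity of pattern statistics

Our first theorem includes uniformly distributed coefficients.

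**Theorem 1.** *Assume Hypothesis 1. For $p,p'\in\mathcal P_0$, the following holds.*

1. $\mathbb P\big(\tau(A_p)\ne\tau(A_{p'})\big)\le C|p-p'|$.
2. *$d_W(\mu_f(p),\mu_f(p'))\le C|p-p'|^{1/2}$ for each of the four feature functions.*
3. *$\mathbb P(\beta(A_p)>R)\le C_\nu R^{-\nu}$ for all $\nu,R\ge1$.*

**Proof.** Let $u=u(b,p)$. Conditioning on the tail, Lemma 2.7(1) gives
$$
\mathbb P(m_*(u)\le\epsilon)\le C\epsilon . \tag{2.6}
$$
Let $h=|p-p'|$ and $v=u(b,p')-u$, so that $\|v\|_{C^2}\le Ch$. If $m_*(u)\ge C_0h$ with $C_0$ large, then (2.2) shows that Lemma 2.2 applies with $m_0=m_*(u)/2$. Together with (2.6), this proves item 1.

On the same event, the flow of (2.3) matches the components of the two patterns. It changes the logarithms of their areas and perimeters by at most $Ch/m_*(u)$. Since $\mathcal Z$ is bounded, we have $d_{\mathcal Z}(f(A_p),f(A_{p'}))\le C\min\{1,h/m_*(u)\}$ in all cases. This coupling gives
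$$
d_W(\mu_f(p),\mu_f(p'))^2\le C\int_0^1\mathbb P\big(m_*(u)<h/\sqrt t\big)\,dt\le Ch .
$$

For item 3, we use low-degree approximation as in [9, 14]. The Fourier truncation $u_R$ of $u$ to wavenumbers $|k|\le R$ satisfies $\|u-u_R\|_{C^1}\le C_\nu R^{-\nu}$ for each $\nu$. By (2.2), (2.6), and Lemma 2.2, the patterns $A(u)$ and $A(u_R)$ are isotopic outside an event of probability $O(R^{-\nu})$.

Milnor's theorem [16] states that a subset of $\mathbb R^l$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^{l-1}$ components. Embedding $D$ in $\mathbb R^{2n}$, we see that $\{u_R=0\}$ has $O(R^{2n})$ components. Each component of $A(u_R)$ other than $D$ contains one of them. Hence $\mathbb P(\beta(A_p)>CR^{2n})=O(R^{-\nu})$ for every $\nu$. ∎

The exponent $1/2$ is optimal for $f_{\rm Conn}$ unless its statistics is constant on $\mathcal P_0$. Indeed, $d_W^2$ dominates the total variation distance for laws on the integers, and a Hölder function with exponent greater than one is constant.

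### Smoothness of pattern statistics

We can now prove our main result.

**Theorem 2.** *Assume Hypotheses 1 and 2. For every tame observable $F$, the function $p\mapsto\mathbb EF(A_p)$ lies in $C^\infty(\mathcal P)$. For each $r$, there is a constant $C$ independent of $F$ such that*
$$
\|\mathbb EF(A_\cdot)\|_{C^r(\mathcal P_0)}\le C\|F\|_{4r+4}. \tag{2.7}
$$
*In particular, the law of the isotopy class $\tau(A_p)$ is a $C^\infty$ function of $p$ with values in $\ell^1$, that is, in the total variation norm.*

**Proof.** We first prove (2.7). Let $K=4r+4$ and assume $\|F\|_K\le1$. Take $\theta$ and $J_K$ from Lemma 2.7, and then choose $M$ with
$$
\theta(M-K-1)\ge K(K+2). \tag{2.8}
$$
Finally, choose $J\ge J_K$ so large that Lemma 2.6 holds for $\ell=K$ and this $M$. Fix the tail and omit it from the notation. Let $\rho$ be the joint density of $b_1,\dots,b_J$, and set
$$
\bar F(p):=\int F(A(u(y,p)))\,\rho(y)\,dy .
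$$
It suffices to bound $\bar F$ in $C^r(\mathcal P_0)$ uniformly in the tail, since we may then average over the tail by dominated convergence. Fix $p^0\in\mathcal P_0$ and a small $\epsilon>0$.

*Step 1: Localization.* Choose a nonnegative $\chi\in C_c^\infty((-1,1)^J)$ whose integer translates sum to one. For $i\in\mathbb Z^J$, set
$$
\rho_i(y):=\chi(y/\epsilon-i)\rho(y),\qquad W_i:=\epsilon i+(-2\epsilon,2\epsilon)^J .
$$
We keep only those $i$ with $\rho_i\not\equiv0$. The cells $W_i$ lie in $[-\lambda,\lambda]^J$ and cover each point at most $4^J$ times. By (2.2), there is $C_1$ such that $|m_{u(y,p^0)}-m_{u(y',p^0)}|\le(C_1-1)\epsilon$ on $D$ whenever $y$ and $y'$ lie in the same cell.

Call $y$ *good* if $u=u(y,p^0)$ satisfies $m_*(u)>\epsilon^K$ and $\{m_u\le C_1\epsilon\}$ contains no $(C_1\epsilon)^\theta$-separated set of $K+1$ points. By Lemma 2.7, the remaining *bad* points have measure $O(\epsilon^K)$.

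If $W_i$ contains a good point, fix one and let $X_i$ be a maximal $(C_1\epsilon)^\theta$-separated subset of its set $\{m_u\le C_1\epsilon\}$. Then $X_i$ has at most $K$ points, and for every $y\in W_i$,
$$
m_{u(y,p^0)}(x)\le\epsilon\quad\Longrightarrow\quad\operatorname{dist}(x,X_i)\le C\epsilon^\theta. \tag{2.9}
$$
If $W_i$ contains no good point, set $X_i=\emptyset$.

*Step 2: Change of variables.* Write $p_\sigma=p^0+\epsilon^3\sigma$ with $|\sigma|\le1$. Apply Lemma 2.6(2) with $X=X_i$ and some $y^0\in\operatorname{supp}\rho_i$, and set $\Theta_{i,\sigma}=\Theta(\cdot,p_\sigma)$. Since $\Theta_{i,0}=\mathrm{id}$,
$$
\|\partial_\sigma^\alpha(\Theta_{i,\sigma}-\mathrm{id})\|_{C^1(W_i)}\le C_\alpha\epsilon^3\quad\text{for all }\alpha. \tag{2.10}
$$
For small $\epsilon$, the map $\Theta_{i,\sigma}$ is therefore a diffeomorphism from the convex set $W_i$ onto a set that contains $\operatorname{supp}\rho_i$. Consequently,
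$$
\bar F(p_\sigma)=\sum_i\int_{W_i}F\big(A(u(\Theta_{i,\sigma}(y),p_\sigma))\big)\,\tilde\rho_i(y,\sigma)\,dy,\qquad\tilde\rho_i:=(\rho_i\circ\Theta_{i,\sigma})\det\partial_y\Theta_{i,\sigma}. \tag{2.11}
$$
Each derivative of $\rho_i$ costs a factor $\epsilon^{-1}$, which is absorbed by (2.10). Thus $|\partial_\sigma^\alpha\tilde\rho_i|\le C$ for $|\alpha|\le K$. In particular, the bad points contribute $O(\epsilon^K)$ to (2.11).

*Step 3: Good patterns move by a $K$-deformation.* Fix a good $y\in W_i$, and write
$$
u=u(y,p^0),\qquad v_\sigma=u(\Theta_{i,\sigma}(y),p_\sigma)-u,\qquad u_t=u+tv_\sigma\quad(0\le t\le1).
$$
We have $v_0=0$, so $v_\sigma$ and all its derivatives in $(\sigma,x)$ are $O(\epsilon^3)$. Moreover, $v_\sigma$ and its $\sigma$-derivatives lie in $I_{X_i}$. We claim that $m_{u_t}>0$, and that the field (2.3) satisfies
$$
|\partial_\sigma^\alpha\partial_x^\gamma Y_t|\le C\epsilon^{2-|\gamma|}\quad\text{for }|\alpha|+|\gamma|\le K+1. \tag{2.12}
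$$
To see this, note that $1/m_{u_t}$ is a homogeneous function of degree $-1$ of the pair $(u_t,|\nabla u_t|^2)$. Its $k$th derivatives with respect to this pair are therefore $O(m_{u_t}^{-1-k})$. We distinguish two cases.

- Suppose $m_u(x)>\epsilon$. Then $m_{u_t}(x)\ge\epsilon/2$ by (2.2). In the chain rule, each factor that carries a $\sigma$-derivative is $O(\epsilon^3)$, and at most $|\gamma|$ factors carry none. Hence $\partial_\sigma^\alpha\partial_x^\gamma(1/m_{u_t})=O(\epsilon^{-1-|\gamma|})$, and (2.12) follows.
- Suppose $m_u(x)\le\epsilon$. Taylor expansion at a nearest point of $X_i$, together with (2.8) and (2.9), shows that the derivatives of $v_\sigma$ of total order at most $K+1$ are $O(\epsilon^{3+K(K+2)})$ at $x$. Since $y$ is good, (2.2) gives $m_{u_t}(x)\ge\epsilon^K/2$. The derivatives of $1/m_{u_t}$ of order at most $K+1$ are then $O(\epsilon^{-K(K+2)})$. The left-hand side of (2.12) is thus $O(\epsilon^3)$.

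Lift $Y_t$ to $\mathbb R^n$ and rescale $x=\epsilon\tilde x$. By (2.12), all derivatives of $\epsilon^{-1}Y_t(\epsilon\tilde x)$ in $(\sigma,\tilde x)$ up to order $K+1$ are $O(\epsilon)$. The variational equations and Gronwall's inequality give the same bound for its time-one map minus the identity. Scaling back, the time-one map $\psi_\sigma$ of $Y_t$ satisfies $\psi_0=\mathrm{id}$ and
$$
\|\partial_\sigma^\alpha(\psi_\sigma-\mathrm{id})\|_{C^1}\le C\epsilon\quad\text{for }|\alpha|\le K .
$$
For small $\epsilon$, this is a $K$-deformation, and $A(u+v_\sigma)=\psi_\sigma(A(u))$ by Lemma 2.2.

*Step 4: Polynomial approximation.* For good $y$, the integrand in (2.11) equals $F(\psi_\sigma(A(u)))\,\tilde\rho_i(y,\sigma)$. By Steps 2 and 3, it is bounded in $C^K$ as a function of $\sigma$, uniformly in $y$ and $i$. For $|\sigma|\le\epsilon$, it therefore differs by $O(\epsilon^K)$ from its Taylor polynomial of degree $K-1$. The sum of the volumes of the cells is bounded.

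Now set $h=\epsilon^4$, so that $\epsilon^K=h^{r+1}$. We have shown that there is $h_0>0$ such that, for all $p^0\in\mathcal P_0$ and $h\le h_0$, some polynomial $\pi$ of degree less than $K$ satisfies
$$
\sup_{|p-p^0|\le h}|\bar F(p)-\pi(p)|\le Ch^{r+1}. \tag{2.13}
$$

*Step 5: Differentiability.* We conclude with a Campanato-type argument [7]. Choose a smooth kernel $\omega$ supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,K-1$. Let $\omega_h=h^{-q}\omega(\cdot/h)$. Convolution with $\omega_h$ reproduces $\pi$, so (2.13) gives, on $\mathcal P_0$,
$$
|\omega_h*\bar F-\bar F|\le Ch^{r+1},\qquad|\partial^\alpha(\omega_h*\bar F-\omega_{h/2}*\bar F)|\le Ch^{r+1-|\alpha|}.
$$
For $|\alpha|\le r$, the second bound is summable over $h=2^{-k}h_0$. Since $|\bar F|\le1$, the function $\omega_{h_0}*\bar F$ is bounded in $C^r$. Hence $\|\bar F\|_{C^r(\mathcal P_0)}\le C$, which proves (2.7).

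*Step 6: Tame observables and total variation.* Let $F$ be tame, and set $F_k=F\,\mathbf 1_{2^{k-1}<\beta\le2^k}$ for $k\ge1$. By (2.7), the $C^{2r}$ norm of $\mathbb EF_k(A_\cdot)$ is at most $C2^{k\nu}$ for some $\nu$. By Theorem 1(3), its $C^0$ norm decays faster than every power of $2^{-k}$. The interpolation inequality $\|\cdot\|_{C^r}\le C\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2r}}^{1/2}$ on the ball $\mathcal P_0$ shows that $\sum_k\mathbb EF_k(A_\cdot)$ converges in $C^r$. The remaining term $F\,\mathbf 1_{\beta\le1}$ is covered by (2.7). Since $r$ and $\mathcal P_0$ are arbitrary, $\mathbb EF(A_\cdot)$ is smooth.

Finally, (2.7) is uniform over all isotopy invariants with $|F|\le1$. Taking the supremum over finitely supported ones shows that the termwise derivatives of the law of $\tau(A_p)$ lie in $\ell^1$. It also shows that their first-order Taylor remainders are quadratically small in $\ell^1$. The law is therefore $C^\infty$ in this norm. ∎

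The estimate (2.7) was proved for each fixed tail, including the zero tail. For each $r$, it therefore holds for finite Fourier randomizations as well, once these contain the first $J$ modes. The number $J$ depends on $r$ and $\mathcal P_0$, but not on the densities. The same remark applies to Theorem 1.

### Bagged statistics

Most of the spot and stripe computations in [20] pool the scores of all components of $N$ independent patterns $A^1,\dots,A^N$ into the measure
$$
\mu^N_{\rm bag}:=\frac{\sum_{i\le N}\sum_j\delta_{\mathfrak s(A^i_j)}}{\sum_{i\le N}\beta(A^i)} .
$$
We set it equal to $\delta_0$ if the denominator vanishes. Theorem 1(3) supplies the integrability needed to identify its limit.

**Lemma 2.8.** *Assume Hypothesis 1 and $\mathbb E\beta(A_p)>0$. Then $\mu^N_{\rm bag}$ converges almost surely in $d_W$ to*
$$
\mu_{\rm bag}(p):=\frac{\mathbb E\sum_j\delta_{\mathfrak s(A_{p,j})}}{\mathbb E\beta(A_p)},
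$$
*and $\mathbb E\,d_W(\mu^N_{\rm bag},\mu_{\rm bag})^2=O(N^{-1/2})$. Under Hypothesis 2, $\int\varphi\,d\mu_{\rm bag}(p)$ is smooth on $\{\mathbb E\beta>0\}$ for $\varphi$ as in Lemma 2.3.*

**Proof.** The strong law of large numbers, applied to the numerator and denominator for a countable dense set of test functions, gives weak convergence. On $[0,\mathfrak m]$, this is convergence in $d_W$.

Let $G^N$ and $G$ be the distribution functions of the two measures. The variables $\#\{j:\mathfrak s(A^i_j)\le t\}-G(t)\beta(A^i)$ are independent and centered, with variance at most $\mathbb E\beta^2<\infty$. By Chebyshev's inequality, the denominator is at least $N\mathbb E\beta/2$ outside an event of probability $O(1/N)$. Hence $\mathbb E|G^N(t)-G(t)|=O(N^{-1/2})$ uniformly in $t$, and the rate follows from $d_W^2\le\mathfrak m\int|G^N-G|\,dt$. Smoothness follows from Lemma 2.3 and Theorem 2. ∎

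## 3 Locating transitions using pattern statistics

We now assume Hypotheses 1 and 2 and fix a unit vector $\mathfrak n\in\mathbb R^q$.

### Bifurcation functions

The corrector in [20] maximizes
$$
g(p;h):=\frac1{2h}d_W\big(\mu_f(p-h\mathfrak n),\mu_f(p+h\mathfrak n)\big)
$$
along lines parallel to $\mathfrak n$. For $f=f_{\rm Conn}$, we can determine its behavior as $h\to0$. The functions $\Psi_j(p):=\mathbb P(f(A_p)\le j)$ with $0\le j<\mathfrak m$ are smooth by Theorem 2.

**Lemma 3.1.** *For $f=f_{\rm Conn}$ and each $p\in\mathcal P$,*
$$
2h\,g(p;h)^2=\sum_{(j,k):\,\Psi_j(p)=\Psi_k(p)}|\partial_{\mathfrak n}\Psi_j(p)|+O(h).
$$

**Proof.** Write $\Psi_j^\pm=\Psi_j(p\pm h\mathfrak n)$. Let $\mathcal I_j$ be the interval between these two values, and let $\varsigma_j=\operatorname{sgn}(\Psi_j^+-\Psi_j^-)$. The quantile functions of the two laws are $\sum_j\mathbf 1_{t>\Psi_j^\pm}$, and $d_W$ is their distance in $L^2(0,1)$. Therefore
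$$
d_W^2=\sum_{j,k}\varsigma_j\varsigma_k\,|\mathcal I_j\cap\mathcal I_k| . \tag{3.1}
$$
If $\Psi_j(p)\ne\Psi_k(p)$, the intervals are disjoint for small $h$. If $\Psi_j(p)=\Psi_k(p)$ with $j\le k$, then the nonnegative smooth function $\Psi_k-\Psi_j$ has a minimum at $p$. Thus $\Psi_k^\pm-\Psi_j^\pm=O(h^2)$, and the corresponding term equals $2h|\partial_{\mathfrak n}\Psi_j(p)|+O(h^2)$. ∎

So $g$ diverges like $h^{-1/2}$ wherever $\partial_{\mathfrak n}\mu_f\ne0$. The corrector in [20] is motivated by assuming a finite limit, and it fits one parabola through values computed with the offsets $h$ and $h/2$. For $f_{\rm Conn}$, these values have an asymptotic mismatch of a factor $\sqrt2$. Using $2hg^2$ in place of $g$ removes both effects and has the same maximizers.

We consider two bifurcation functions $\mathfrak g$ near a point $p_*$.

**(a)** Let $\Psi$ be any finite vector of expectations of tame observables, and set
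$$
\mathfrak g(p;h):=\frac{|\Psi(p+h\mathfrak n)-\Psi(p-h\mathfrak n)|^2}{(2h)^2}.
$$
For the means of $f_{\rm Conn}$ or $f_{\rm Leb}$, this is the square of the secant slope used in [20].

**(b)** Let $f=f_{\rm Conn}$ and $\mathfrak g:=2hg^2$. Here we assume that each $\Psi_j$ is either constant near $p_*$ or has $\partial_{\mathfrak n}\Psi_j(p_*)\ne0$, and that those of the second kind take distinct values at $p_*$. By (3.1), we then have $\mathfrak g=\sum_j\varsigma_j(\Psi_j^+-\Psi_j^-)/(2h)$ with fixed signs, for $p$ near $p_*$ and small $h$.

Since
$$
\frac{\Psi(p+h\mathfrak n)-\Psi(p-h\mathfrak n)}{2h}=\frac12\int_{-1}^1\partial_{\mathfrak n}\Psi(p+th\mathfrak n)\,dt,
$$
Theorem 2 shows in both cases that $\mathfrak g$ extends to a smooth function of $(p,h)$ that is even in $h$.

### Transition curves and hypersurfaces

**Theorem 3.** *In case (a) or (b), assume that $\partial_{\mathfrak n}\mathfrak g(p_*;0)=0$ and $\partial_{\mathfrak n}^2\mathfrak g(p_*;0)<0$. Then there is $z_0>0$ such that the following holds for small $h\geq0$ and for $p'\in p_*+\mathfrak n^\perp$ near $p_*$.*

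1. *The function $z\mapsto\mathfrak g(p'+z\mathfrak n;h)$ has a unique maximizer $z(p',h)$ in $[-z_0,z_0]$. It is smooth in $(p',h)$, and $z(p',h)=z(p',0)+O(h^2)$. The transition set $\{p'+z(p',h)\mathfrak n\}$ is thus a smooth hypersurface.*
2. *In case (a), for each $\eta\in(0,\frac12)$, there is an estimator $\hat z$ based on $N$ independent patterns with $\mathbb E|\hat z-z(p',0)|\le C_\eta N^{-1/2+\eta}$.*

**Proof.** Choose $z_0$ and the neighborhoods so that the second $z$-derivative of $\mathfrak g$ is at most $-c_0<0$. The implicit function theorem gives a smooth interior critical point, which is the unique maximizer by concavity. It is even in $h$, and item 1 follows.

For item 2, regard $\Psi$ as a function of $z\in[-z_0,z_0]$. Take $k=\lceil N^{\eta/6}\rceil$ Chebyshev nodes in this interval, and sample $\lfloor N/k\rfloor$ patterns at each. Let $\hat\Psi$ be the polynomial of degree less than $k$ that interpolates the sample means, and let $\hat z$ be the smallest maximizer of $|\hat\Psi'|^2$.

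Tame observables have bounded variance by Theorem 1(3), so the largest error among the sample means has expectation $O(kN^{-1/2})$. We use three standard facts [18]:

- the Lebesgue constant of the nodes is $O(\log k)$;
- differentiating a polynomial of degree at most $k$ increases its supremum norm by a factor $O(k^2)$;
- a smooth function can be approximated in $C^2$ by polynomials of degree less than $k$ with error $O(k^{-\nu})$ for each $\nu$.

Together they give
$$
\mathbb E\|\hat\Psi-\Psi\|_{C^2}\le C_\nu k^{-\nu}+Ck^6N^{-1/2}\le C_\eta N^{-1/2+\eta}
$$
for large $\nu$. Now let $z_*=z(p',0)$ and $e=|\hat\Psi'|^2-|\Psi'|^2$. Concavity and the choice of $\hat z$ imply
$$
\tfrac{c_0}2|\hat z-z_*|^2\le|\Psi'(z_*)|^2-|\Psi'(\hat z)|^2\le e(\hat z)-e(z_*)\le\|e'\|_{C^0}|\hat z-z_*| .
$$
Thus $|\hat z-z_*|\le C\|\hat\Psi-\Psi\|_{C^2}$ when this norm is at most one. Otherwise, the same bound holds because $|\hat z-z_*|\le2z_0$. ∎

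## 4 Discussion

We showed that averaging over sufficiently rich initial data turns discontinuous features into smooth functions of the parameters. For the number of components, the remaining singularity of the bifurcation function comes from the 2-Wasserstein metric and not from the statistics. Since only Lemma 2.1 refers to the equation, the results extend to other smooth maps from initial data to fields whose derivatives have dense range.

The results have several limitations. Theorem 2 needs bounded coefficients with smooth densities. For the uniform coefficients sampled in [20], we obtain only Theorem 1 and the convergence in Lemma 2.8, although an arbitrarily small mollification of the density restores smoothness. For Gaussian coefficients, we obtain only Lemma 2.4. For areas and roundness scores, smoothness holds against the test functions of Lemma 2.3 and is not claimed in total variation. The constants and the number $J$ of modes come from compactness, and we do not control them as $T$ or the domain size grows.

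Finally, Theorem 3 concerns exact solutions and a fixed search direction. It does not prove convergence of a full predictor-corrector loop with changing directions and spatial discretization. Degenerate diffusion, thresholds that depend on the extrema of each sample, and agent-based models also lie outside our setting.
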